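# Sharp conditions for the local limit of preferential attachment trees with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Bhamidi, Dey and Sakanaveeti proved that i.i.d. mesoscopic delays do not change the local limit of a preferential attachment tree, under regularity assumptions on the delay law and on the attachment function. Under their standing Malthusian assumption, we replace both regularity assumptions by necessary and sufficient conditions, allow arbitrary adapted delays, and prove almost sure convergence. We also show that mesoscopic delays can change the local asymptotics, which answers a question in their paper.

## 1. Introduction

### 1.1 The model

Fix $f:\{0,1,\dots\}\to(0,\infty)$. We grow trees $T_n$ on $\{1,\dots,n\}$, rooted at $1$, with $T_2$ a single edge. Let $d_v(n)$ be the number of children of $v$ among $3,\dots,n$, so that $v$ has degree $d_v(n)+1$ for $n\ge2$. Put $\Psi(n)=\sum_{v\le n}f(d_v(n))$.

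At *step* $m\ge2$, vertex $m+1$ sees the snapshot $T_{\tau_m}$, where $1\le\tau_m\le m$. It chooses its parent according to
$$\mathbb P(m+1\to v\mid\mathcal F_m)=\frac{f(d_v(\tau_m))}{\Psi(\tau_m)},\qquad v\le\tau_m .$$
Here $(\mathcal F_m)$ is a filtration to which $(T_m,\tau_m)$ is adapted. The *delay rule* $(\tau_m)$ is otherwise arbitrary and may depend on the tree. The *i.i.d. model* of [2] is
$$\tau_m=\max\{1,\lfloor m-m^\beta\xi_m\rfloor\},$$
where $\beta\in[0,1)$ and the $\xi_m$ are independent copies of a variable $\xi\in[0,\infty)$, each independent of the past. Our $f(k)$ is the $f(k+1)$ of [2].

Define
$$q_k(\theta)=\prod_{i=0}^{k-1}\frac{f(i)}{\theta+f(i)},\qquad \rho(\theta)=\sum_{k\ge1}q_k(\theta).$$
Throughout we assume parts (ii) and (iii) of [2, Assumption 2.1]:

**(A)** $f(k)\le C_0(k+1)$ for some $C_0$, and $1<\rho(\theta)<\infty$ for some $\theta>0$.

Let $\lambda>\theta$ be the solution of $\rho(\lambda)=1$. Put $q_k=q_k(\lambda)$ and $p_k=q_k-q_{k+1}$. Then $\sum kp_k=1$ and $\sum f(k)p_k=\lambda$.

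Let $\mathrm{BP}(s)$ be the ordered family tree at time $s$ of the branching process in which an individual with $k$ children gives birth at rate $f(k)$. By the linear bound on $f$, it does not explode. Define
$$\varpi(\mathbf t)=\int_0^\infty\lambda e^{-\lambda s}\,\mathbb P(\mathrm{BP}(s)=\mathbf t)\,ds .$$
Let $Z_{\mathbf t}(n)$ count the non-root vertices of $T_n$ whose subtree of descendants, ordered by birth, is $\mathbf t$. Let $X_k(n)$ count the vertices with $d_v(n)=k$. We study three events:
$$\mathsf{Loc}=\{Z_{\mathbf t}(n)/n\to\varpi(\mathbf t)\ \text{for all }\mathbf t\},\qquad \mathsf{Deg}=\{X_k(n)/n\to p_k\ \text{for all }k\},$$
$$\mathsf{Meso}=\Big\{\frac1n\sum_{m\le n}\frac{\tau_m}{m}\to1\Big\}.$$
On $\mathsf{Loc}$, the trees converge in Aldous's extended fringe sense [1] to the sin-tree with fringe law $\varpi$ (see Section 2).

### 1.2 Previous results

Without delay, Rudas, Tóth and Valkó [7] proved almost sure convergence to $\varpi$, using Nerman's theory [6] of general branching processes.

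For mesoscopic delays, the best result I know is [2, Theorem 2.7]. It gives extended fringe convergence in probability in the i.i.d. model. Besides (A) and $\inf f>0$, it has two hypotheses.

* The function $f$ is affine, or is $o(k)$ and Lipschitz, or is $o(k)$ and nondecreasing.
* The delay law satisfies
$$\mathbb E\left[\frac{n^\beta\xi\,\mathbf 1\{n-n^\beta\xi\ge1\}}{\lfloor n-n^\beta\xi\rfloor}\right]\to0.\tag{1}$$

Condition (1) fails, for example, when $\beta=0$ and $\mathbb P(\xi=4^i)=2^{-i}$ for $i\ge1$. The companion paper [3] treats $\beta=1$ with affine $f$, where the limit changes. Section 5 of [2] asks about non-i.i.d. delays, more general $f$, and settings where the local asymptotics differ from those without delay.

### 1.3 New results

For $\delta\in(0,1)$ put
$$f_\delta(k)=\delta k+\max_{(1-\delta)k\le i\le k}f(i),\qquad S_\delta(l)=\frac1l\sum_{\delta l<k\le l}\ \prod_{i=k}^{l-1}\Big(1+\frac{\lambda}{f_\delta(i)}\Big).$$
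The quantity $S_\delta(l)$ increases as $\delta$ decreases. Our condition on $f$ is
$$\lim_{\delta\downarrow0}\ \liminf_{l\to\infty}S_\delta(l)=\infty.\tag{S}$$

**Theorem 1.** For every delay rule, $\mathsf{Loc}\subseteq\mathsf{Deg}\subseteq\mathsf{Meso}$ up to null sets. If (S) holds, the three events coincide up to null sets.

**Corollary 2.** Suppose $\limsup f(k)/k\le\lambda$. Then (S) holds, and $\mathsf{Loc}$ holds almost surely in the i.i.d. model for every $\beta<1$ and every law of $\xi$.

This covers every positive $f=o(k)$, for which (A) is automatic. It also covers every $f$ satisfying (A) for which $f(k)/k$ has a limit $\gamma$, since $\rho$ is then infinite on $(0,\gamma)$. So Corollary 2 contains [2, Theorem 2.7]. It removes (1) and the Lipschitz, monotonicity and $\inf f>0$ assumptions, and it gives almost sure convergence.

Condition (S) cannot be weakened.

**Theorem 3.** Suppose (S) fails. Then there are a delay rule with $\mathbb P(\mathsf{Meso})=1$, a constant $c>0$ and deterministic times $t_i\to\infty$ such that almost surely
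$$d_1(t_i)\ge ct_i\quad\text{for all large }i .$$
In particular, the degree distribution does not converge to $(p_k)$, even in probability. If $f$ is nondecreasing, the rule can be taken from the i.i.d. model, with any prescribed $\beta\in[0,1)$ and with $\xi$ satisfying (1).

For monotone $f$, (S) is a condition on the tail of the limiting degree law. The constant $\lambda$ in Corollary 2 is optimal, even among monotone Lipschitz functions.

**Proposition 4.** (a) For nondecreasing $f$, (S) is equivalent to
$$\lim_{\delta\downarrow0}\liminf_{l\to\infty}\frac1{lq_l}\sum_{\delta l<k\le l}q_k=\infty .$$
(b) For every $\gamma>1$ there is a nondecreasing Lipschitz $f\ge1$ that satisfies (A) and $\limsup f(k)/k\le\gamma\lambda$, but not (S).

The last result concerns delay rules that eventually have no long delays.

**Theorem 5.** (a) Let $f$ be nondecreasing and suppose $\tau_m/m\to1$ almost surely. Then $Z_{\mathbf t}(n)/n\to\varpi(\mathbf t)$ in probability for all $\mathbf t$, whether or not (S) holds. In the i.i.d. model it suffices that $\mathbb E\,\xi^{1/(1-\beta)}<\infty$.

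(b) Let $f(k)=1$ for $k\in\{0,1,2,4,8,\dots\}$ and $f(k)=10k$ otherwise. Then (A) holds, but for $\beta=1/2$ and $\xi\equiv1$ the degree distribution does not converge in probability to $(p_k)$.

**Method.** We use fluid limits and a linearising time change. This idea is due to Choi, Sethuraman and Venkataramani [4] for sublinear $f$ without delay, and fluid limits are also used in [2]. The new ingredient is a renewal equation on the whole line, whose source term is the mass of edges attached to vertices of diverging degree. Condition (S) decides whether this term must vanish.

## 2. Preliminaries

Let $\mu$ be the intensity measure of the birth times of one individual's children in $\mathrm{BP}$. It is absolutely continuous, and its Laplace transform is $\rho$.

Scheffé's lemma gives $\mathsf{Loc}\subseteq\mathsf{Deg}$. It also gives extended fringe convergence on $\mathsf{Loc}$, as follows. Fix a position $x$ at depth $k$ in $\mathbf t$. Exactly $Z_{\mathbf t}(n)$ vertices have a non-root $k$th ancestor with subtree $\mathbf t$ and occupy position $x$ in it. The limiting masses of the pairs $(\mathbf t,x)$ sum to
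$$\int_0^\infty\lambda e^{-\lambda s}\mu^{*k}[0,s]\,ds=\rho(\lambda)^k=1 .$$
Hence the empirical law of the depth-$k$ extended fringe converges in total variation.

At least half of the vertices have $d_v\le1$. So, with $c_0=\min(f(0),f(1))/2$,
$$c_0n\le\Psi(n)\le2C_0n .$$
Define the clock
$$a_m=\frac{\mathbf 1\{\tau_m>m/2\}}{\Psi(\tau_m)},\qquad\Lambda(n)=\sum_{2\le m<n}a_m .$$
Then
$$\frac{\mathbf 1\{\tau_m>m/2\}}{2C_0m}\le a_m\le\frac2{c_0m}.\tag{2}$$

Write $\Delta Y(m)=Y(m+1)-Y(m)$. If $Y$ is adapted and has bounded increments, Azuma's inequality and the Borel–Cantelli lemma give
$$Y(n)=\sum_{m<n}\mathbb E[\Delta Y(m)\mid\mathcal F_m]+o(n)\quad\text{a.s.}\tag{3}$$

We also use the Choquet–Deny theorem [5] in the following form. If $\nu$ is an absolutely continuous probability measure on $\mathbb R$, every bounded continuous solution of $g=g*\nu$ is constant.

## 3. Fluid limits

For Theorem 3 we must allow a fraction $\varepsilon\in[0,1/2]$ of the vertices to see only the root.

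* If $\varepsilon=0$, let $\mathcal V$ be the set of all vertices and put $e_m=1-\tau_m/m$.
* If $\varepsilon>0$, let $\mathcal V$ be the set of non-root vertices and put $e_m=(1-\tau_m/m)\mathbf 1\{\tau_m>1\}$.

Let $\mathsf D_\varepsilon$ be the event that $\sum_{m\le n}e_m=o(n)$ and that $\{m:\tau_m=1\}$ has density $\varepsilon$. Thus $\mathsf D_0=\mathsf{Meso}$. In both cases,
$$\mathbb P(\text{the parent of }m+1\text{ is in }\mathcal V\mid\mathcal F_m)\le2e_m\quad\text{if }\tau_m\le m/2.\tag{4}$$

We use countably many processes with bounded increments. They are $Z_{\mathbf t}$, $X_k$, $d_1$,
$$U_K=\sum_{v\in\mathcal V}\mathbf 1\{d_v\ge K\},\qquad W_K=\sum_{v\in\mathcal V}d_v\mathbf 1\{d_v\ge K\},$$
and the processes $Y_K$ of Lemma 8, for countably many test functions. In this section we fix an outcome in $\mathsf D_\varepsilon$ for which (3) holds for all of them. The arguments are then deterministic.

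Let $n_j\to\infty$ be any sequence. The steps with $\tau_m>m/2$ have density $1-\varepsilon\ge1/2$. By (2) and Arzelà–Ascoli, along a subsequence $\Lambda(\lfloor tn_j\rfloor)-\Lambda(n_j)\to\ell(t)$ locally uniformly on $(0,\infty)$, where
$$\frac{\log(t/s)}{4C_0}\le\ell(t)-\ell(s)\le\frac{2\log(t/s)}{c_0}\qquad(s<t).$$
Let $N:\mathbb R\to(0,\infty)$ be the inverse of $\ell$. It is increasing and locally Lipschitz, and
$$N(0)=1,\qquad N(-\infty)=0,\qquad N(u-s)\ge e^{-4C_0s}N(u)\quad(s\ge0).\tag{5}$$
Along a further subsequence, each of our processes $Y$ has a locally uniform limit
$$\hat Y(u)=\lim_j Y(\lfloor n_jN(u)\rfloor)/n_j .$$
We call this collection a *fluid limit*. By convergence of Riemann–Stieltjes sums,
$$\frac1{n_j}\sum_{n_jN(u')\le m<n_jN(u)}a_mY(m)\to\int_{u'}^u\hat Y(r)\,dr.\tag{6}$$

Put $H=\lim_{K\to\infty}\hat W_K$, which is nonnegative and nondecreasing. Put $M=H$ if $\varepsilon=0$, and $M=H+\hat d_1$ if $\varepsilon>0$.

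**Lemma 6.** Every fluid limit satisfies
$$\hat Z_{\mathbf t}(u)=\int_{-\infty}^u\mathbb P(\mathrm{BP}(u-r)=\mathbf t)\,dN(r),\tag{7}$$
$$N(u)=\int_0^\infty N(u-s)\,\mu(ds)+M(u).\tag{8}$$

*Proof.* Let $G$ be the generator of $\mathrm{BP}$ and let $\bullet$ be the one-vertex tree. If $m+1$ attaches to $v$, then $Z_{\mathbf t}$ changes by $\mathbf 1\{\mathbf t=\bullet\}+c_v$. Here $|c_v|\le1$, because the subtrees of the ancestors of $v$ have distinct sizes. Moreover $c_v=0$ if $v=1$ or $d_v(m)\ge|\mathbf t|$, and
$$\sum_vc_vf(d_v(m))=\sum_{\mathbf s}Z_{\mathbf s}(m)G(\mathbf s,\mathbf t).$$
The last sum has finitely many terms.

At most $2(m-\tau_m)$ vertices are born or change degree between times $\tau_m$ and $m$. Using (2) when $\tau_m>m/2$, and (4) otherwise, we get
$$\mathbb E[\Delta Z_{\mathbf t}(m)\mid\mathcal F_m]=\mathbf 1\{\mathbf t=\bullet\}+a_m\sum_{\mathbf s}Z_{\mathbf s}(m)G(\mathbf s,\mathbf t)+O_{\mathbf t}(e_m).$$
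By (3) and (6), almost everywhere
$$\hat Z_{\mathbf t}'=\mathbf 1\{\mathbf t=\bullet\}N'+\sum_{\mathbf s}\hat Z_{\mathbf s}G(\mathbf s,\mathbf t).$$
The right side of (7) solves the same system, by the forward equations. By induction on $|\mathbf t|$, the difference of the two solutions satisfies $y'=G(\mathbf t,\mathbf t)y$. It is bounded at $-\infty$ and $G(\mathbf t,\mathbf t)<0$, so it vanishes. This proves (7).

Summing (7) gives $\sum_{\mathbf t}\hat Z_{\mathbf t}=N$. By Scheffé's lemma, $\hat X_k$ is therefore the sum of $\hat Z_{\mathbf t}$ over the trees whose root has $k$ children. Hence
$$\sum_kk\hat X_k(u)=\int_{-\infty}^u\mu[0,u-r]\,dN(r)=\int_0^\infty N(u-s)\,\mu(ds).$$
Finally, $\sum_vd_v(n)=n-2$ gives $N=\sum_{k<K}k\hat X_k+\hat W_K+\mathbf 1\{\varepsilon>0\}\hat d_1$. Letting $K\to\infty$ proves (8). ∎

Put $\tilde N(u)=e^{-\lambda u}N(u)$ and $\tilde\mu(ds)=e^{-\lambda s}\mu(ds)$. Then $\tilde\mu$ is a probability measure. Define
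$$V(u)=\int_0^\infty\tilde\mu(ds)\int_{u-s}^u\tilde N(r)\,dr .$$

**Lemma 7.** The following hold, with constants that depend neither on $\varepsilon$ nor on the fluid limit.

(a) For $0<\vartheta<\lambda$ and $s\ge0$, we have $N(u-s)\le C_\vartheta e^{-\vartheta s}N(u)$.

(b) There are $c_2,C_2>0$ with $c_2\tilde N\le V\le C_2\tilde N$. Moreover $V(u)-V(u')=\int_{u'}^ue^{-\lambda r}M(r)\,dr$.

(c) If $M\equiv0$, then $\hat Z_{\mathbf t}(0)=\varpi(\mathbf t)$ for all $\mathbf t$.

*Proof.* (a) Choose $s_0$ with $\int_0^{s_0}e^{-\vartheta s}\mu(ds)>1$. By (8), the positive continuous function $g(r)=e^{-\vartheta r}N(r)$ satisfies $g(r)>\min_{[r-s_0,r]}g$. So its minimum over $[u-s,u]$ is attained within distance $s_0$ of $u-s$. Since $N$ increases, $g(u)\ge e^{-\vartheta s_0}g(u-s)$.

(b) The lower bound follows from (5). With $\theta$ as in (A), part (a) gives $V\le C_\theta\rho(\theta)\tilde N/(\lambda-\theta)$. By Fubini, $V(u)-V(u')=\int_{u'}^u(\tilde N-\tilde N*\tilde\mu)$. Now apply (8).

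(c) By (b), $V$ is constant, so $\tilde N$ is bounded. Also $\tilde N=\tilde N*\tilde\mu$. The Choquet–Deny theorem gives $N(u)=e^{\lambda u}$, and (7) completes the proof. ∎

The next lemma limits the growth of $H$. The constant $C_1=2C_0+1$ in it depends on neither $\delta$ nor $\phi$.

**Lemma 8.** Let $\delta\in(0,1)$ and $B,B'>0$. Suppose that $\phi(0)=0$ and
$$0\le\Delta\phi\le B',\qquad f_\delta\,\Delta\phi\le\lambda\phi+f_\delta,\qquad\phi(k)\ge Bk\ \text{ for large }k .$$
Then there is a locally Lipschitz function $y$ with
$$BH\le y\le B'H,\qquad y'\le\lambda y+C_1H\quad\text{a.e.}$$
In particular, if $H$ vanishes at one point, then $H\equiv0$.

*Proof.* For integers $0\le i\le k$ we have
$$f(i)\le f_\delta(k)+C_0(k-i)/\delta .\tag{9}$$
This is clear if $i\ge(1-\delta)k$. Otherwise it follows from $i+1\le k<(k-i)/\delta$.

For $K\ge1$ let $Y_K=\sum_{v\in\mathcal V}(\phi(d_v)-\phi(K))_+$. Apply (9) with $i=d_v(\tau_m)$ and $k=d_v(m)$, and note that the differences $k-i$ sum to at most $m-\tau_m$. Together with (2), (4) and the bound $f_\delta(k)\le C_1k$ for $k\ge1$, this gives
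$$\begin{aligned}\mathbb E[\Delta Y_K(m)\mid\mathcal F_m]&\le a_m\sum_{v\in\mathcal V:\,d_v(m)\ge K}(f_\delta\Delta\phi)(d_v(m))+O(e_m)\\&\le a_m\big(\lambda Y_K+\lambda\phi(K)U_K+C_1W_K\big)(m)+O(e_m).\end{aligned}$$
Hence, for $u'<u$,
$$\hat Y_K(u)-\hat Y_K(u')\le\int_{u'}^u\big(\lambda\hat Y_K+\lambda\phi(K)\hat U_K+C_1\hat W_K\big).$$

Let $K\to\infty$. The functions $\hat Y_K$ decrease to a function $y$, whose increments are at most $B'$ times those of $N$. Also $\phi(K)\hat U_K\le B'K\sum_{k\ge K}\hat X_k\to0$, because $\sum_k k\hat X_k\le N$. Dominated convergence gives the differential inequality. The bounds on $y$ follow from
$$BW_K-\phi(K)U_K\le Y_K\le B'W_K\qquad(K\text{ large}).$$

For $\phi(k)=k$ we get $y=H$, so $0\le H'\le(\lambda+C_1)H$. The last claim follows from Gronwall's inequality. ∎

## 4. Proofs of Theorem 1 and Corollary 2

### 4.1 Under (S), $\mathsf{Meso}$ implies $\mathsf{Loc}$

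Given an integer $B\ge1$, choose $\delta$ such that $S_\delta(l)\ge B$ for all large $l$. Define $\phi(0)=0$ and
$$\phi(k+1)=\min\Big\{1+\Big(1+\frac\lambda{f_\delta(k)}\Big)\phi(k),\ \frac{B(k+1)}\delta\Big\}.$$
Since $\phi(k)\le Bk/\delta$ and $f_\delta(k)\ge\delta k$, we have
$$1\le\Delta\phi\le B':=1+\lambda B/\delta^2,\qquad f_\delta\Delta\phi\le\lambda\phi+f_\delta .$$
If $\phi(k)=Bk/\delta$ for some $k\in(\delta l,l]$, then $\phi(l)\ge Bl$. Otherwise, iterating the recursion gives $\phi(l)\ge lS_\delta(l)$. So $\phi(l)\ge Bl$ for large $l$, and Lemma 8 applies.

Take any fluid limit with $\varepsilon=0$. By Lemma 7(b),
$$\int_{-\infty}^0e^{-\lambda u}H(u)\,du\le V(0)\le C_2 .$$
Thus $e^{-\lambda u_i}H(u_i)\to0$ for some sequence $u_i\to-\infty$. Integrating $(e^{-\lambda u}y)'\le C_1e^{-\lambda u}H$ over $[u_i,0]$ gives
$$BH(0)\le y(0)\le B'e^{-\lambda u_i}H(u_i)+C_1C_2 .$$
Let $i\to\infty$ and then $B\to\infty$. We get $H(0)=0$, so $M=H\equiv0$. By Lemma 7(c), $\hat Z_{\mathbf t}(0)=\varpi(\mathbf t)$. Every sequence $n_j\to\infty$ has a subsequence with a fluid limit, so $\mathsf{Loc}$ holds.

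### 4.2 $\mathsf{Deg}$ implies $\mathsf{Meso}$

Work on $\mathsf{Deg}$. Since $\sum_kkX_k(n)/n\to1=\sum kp_k$, Scheffé's lemma and the linear bound on $f$ give $\Psi(n)/n\to\lambda$.

Call $v$ a leaf at time $m$ if $d_v(m)=0$. For $s\le m$, let $L(s,m)$ count the vertices $v\le s$ that are leaves at time $m$. Step $m$ destroys a leaf with conditional probability
$$\pi_m=\frac{f(0)L(\tau_m,m)}{\Psi(\tau_m)}\le\frac{f(0)X_0(\tau_m)}{\Psi(\tau_m)} .$$
As $\tau_m\to\infty$, the upper bound tends to $f(0)p_0/\lambda=q_1$.

By time $n$, exactly $n-X_0(n)=q_1n+o(n)$ leaves have been destroyed. The steps with $\tau_m\le K$ destroy at most $K$ leaves in total. So (3) gives, for every $K$,
$$\sum_{m<n}\pi_m=q_1n+o(n),\qquad\sum_{m<n}\pi_m\mathbf 1\{\tau_m\le K\}=o(n).$$
The second estimate and the upper bound on $\pi_m$ give $\sum_{m<n}(\pi_m-q_1)_+=o(n)$. The first then gives $\sum_{m<n}|\pi_m-q_1|=o(n)$. It follows that $\{m:\tau_m\le K\}$ has density zero for every $K$. Hence there is a set $\mathcal G$ of density one along which $\pi_m\to q_1$ and $\tau_m\to\infty$. Along $\mathcal G$ we then have $L(\tau_m,m)/\tau_m\to p_0$.

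It suffices to show that $\tau_n/n\to1$ along $\mathcal G$. Suppose instead that, for a rational $r>1$, infinitely many $n\in\mathcal G$ have $s:=\tau_n\le n/r$. Both $L(s,s)$ and $L(s,n)$ equal $(p_0+o(1))s$. So the steps $s\le m<\lfloor rs\rfloor$ destroy only $o(s)$ leaves with label at most $s$.

Step $m$ destroys such a leaf with conditional probability $f(0)L(s\wedge\tau_m,m)/\Psi(\tau_m)$. This equals $\pi_m$ if $\tau_m\le s$, and is at least $q_1/r-o(1)$ otherwise. Since $\mathcal G$ has density one, these probabilities sum to at least a positive constant times $s$.

By Azuma's inequality and Borel–Cantelli over $s$, the number destroyed differs from this sum by $o(s)$, almost surely for all rational $r$. This contradiction proves Theorem 1. ∎

### 4.3 Proof of Corollary 2

For large $k$ we have $f_\delta(k)\le(\lambda+2\delta)k$. Therefore
$$\liminf_lS_\delta(l)\ge\int_\delta^1x^{-\lambda/(\lambda+2\delta)}\,dx,$$
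and the right side tends to infinity as $\delta\downarrow0$. In the i.i.d. model the variables $1-\tau_m/m$ are independent and bounded, and their means tend to zero. So $\mathsf{Meso}$ holds almost surely, and Theorem 1 applies. ∎

## 5. A bound on large degrees

Fix $\theta$ as in (A) and $\theta_1\in(\theta,\lambda)$, and put $\kappa=\theta/\theta_1<1$. Define
$$w(k)=1/q_k(\theta),\qquad\Phi(n)=\sum_{v\in\mathcal V,\ v\le n}w(d_v(n)).$$
The sequence $q_k(\theta)$ is decreasing and summable, so $k/w(k)\to0$. Also $W_K\le\Phi\sup_{k\ge K}k/w(k)$. With the last claim of Lemma 8, this gives, for a fluid limit along $n_j$:
$$\text{if }\Phi(m_j)=O(n_j)\text{ for some }m_j\text{ with }\liminf m_j/n_j>0,\text{ then }H\equiv0.\tag{10}$$

Call step $m$ *tame* if $\mathbb P(m+1\to v\mid\mathcal F_m)\le a_mf(d_v(m))$ for all $v\in\mathcal V$ with $v\le m$. A step is tame in each of these cases:

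* $\tau_m=m$;
* $\tau_m=1$ and $\varepsilon>0$;
* $\tau_m>m/2$ and $f$ is nondecreasing.

Fix a nondecreasing integer sequence $h(n)\to\infty$ with $h(n)\,w(h(n))\le n^{1-\kappa}$ for large $n$. Let $\zeta_n$ be the minimum of $n$ and the first non-tame step $m\ge h(n)$. This is a stopping time.

**Lemma 9.** If $\mathsf D_\varepsilon$ holds almost surely, the variables $\Phi(\zeta_n)/n$ are tight.

*Proof.* Apply Lemma 7(a) with $\vartheta\in(\theta_1,\lambda)$. It gives an integer $b\ge2$ such that $\ell(b)<\theta_1^{-1}\log b$ in every fluid limit. Hence, almost surely, $\Lambda(bn)-\Lambda(n)\le\theta_1^{-1}\log b$ for all large $n$. Iterating,
$$J:=\sup_{2\le v\le n}\big[\Lambda(n)-\Lambda(v)-\theta_1^{-1}\log(n/v)\big]<\infty\quad\text{a.s.}$$

Since $w(k+1)=w(k)(1+\theta/f(k))$, at a tame step we have
$$\mathbb E[w(d_v(m+1))\mid\mathcal F_m]\le e^{\theta a_m}w(d_v(m)),\qquad v\in\mathcal V .$$
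Write $h=h(n)$ and $v'=\max(v,h)$. On $\{\zeta_n\ge v'\}$, the process $w(d_v(m))e^{-\theta(\Lambda(m)-\Lambda(v'))}$, started at time $v'$ and stopped at $\zeta_n$, is a supermartingale. Its initial value is at most $w(h)$ if $v\le h$, and is $1$ otherwise. For large $n$, optional stopping gives
$$\mathbb E[\Phi(\zeta_n);\,J\le L]\le e^{\theta L}\Big(h\,w(h)\,n^\kappa+\sum_{v\le n}(n/v)^\kappa\Big)\le e^{\theta L}\Big(1+\frac1{1-\kappa}\Big)n .$$
Markov's inequality and $J<\infty$ complete the proof. ∎

**Proof of Theorem 5(a).** Take $\varepsilon=0$. Almost surely all large steps are tame, so $\zeta_n=n$ eventually. Hence $\Phi(n)/n$ is tight. By (10) and Lemma 7(c), for each $L$,
$$|Z_{\mathbf t}(n)/n-\varpi(\mathbf t)|\,\mathbf 1\{\Phi(n)\le Ln\}\to0\quad\text{a.s.}$$
Convergence in probability follows. In the i.i.d. model, the moment condition and Borel–Cantelli give $\xi_m/m^{1-\beta}\to0$ almost surely. ∎

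## 6. Proof of Theorem 3

We first send a fraction $\varepsilon$ of the vertices to the root. We show that the root's share of the edges then repeatedly reaches a level that does not depend on $\varepsilon$. Afterwards we let $\varepsilon$ decrease slowly.

Write $d=d_1$, $\sigma(k)=\min\{m:d(m)=k\}$ and $P_m=\mathbb P(m+1\to1\mid\mathcal F_m)$. Since (S) fails, there are $B<\infty$ and integers $l_j$ such that, for $j\ge2$,
$$S_{1/j}(l_j)\le B,\qquad l_j\ge2^j,\qquad\min\{l_j,h(l_j)\}\ge jl_{j-1}.$$
Put $g_j=f_{1/j}$. Given $\varepsilon\in(0,1/2]$, put $\eta=\varepsilon/C_2$ and choose $\alpha\in(0,1)$ so small that
$$\int_0^\alpha\Big(\frac{C_2}{c_2x}\Big)^{\lambda/(\lambda+\eta)}dx\le\frac{\lambda c_2}2.\tag{11}$$

An *$\varepsilon$-rule* is arbitrary up to a fixed time. After that, each step is *forced* with probability $\varepsilon$, independently of the past, and a forced step has $\tau_m=1$. Unforced steps follow one of two prescriptions.

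* **Type I** (for nondecreasing $f$). Use the i.i.d. model with a bounded $\xi$.
* **Type II** (for any $f$). Suppose $\alpha l_j\le d(m)<l_j$ for some $j>1/\alpha$; such a $j$ is unique. Let $s\le m$ be the latest time that maximises $f(d(s))$ subject to $d(s)\ge(1-1/j)d(m)$. If $m-s<\varepsilon m$, put $\tau_m=s$. In all other cases put $\tau_m=m$.

**Proposition 10.** Fix an integer $Q>2B/(\lambda c_2)$. For every $\varepsilon\in(0,1/2]$ and every $\varepsilon$-rule, $\mathbb P(d(Ql_j)\ge l_j)\to1$.

*Proof.* The law of large numbers for the forced steps gives, almost surely,
$$d(m)-d(s)\ge\varepsilon(m-s)-o(m)\quad\text{uniformly in }s\le m.\tag{12}$$
So $\sigma(l_j)\le2l_j/\varepsilon$ for large $j$. In Type II, (12) gives $m-s\le m/(j\varepsilon)+o(m)=o(m)$, so the proviso $m-s<\varepsilon m$ eventually holds. For both types, $\mathsf D_\varepsilon$ holds almost surely.

**Step 1: the speed of the root.** We claim that almost surely, uniformly in $\alpha l_j\le k\le l_j$,
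$$\Lambda(\sigma(l_j))-\Lambda(\sigma(k))\le\sum_{i=k}^{l_j-1}\frac1{g_j(i)}+o(1).\tag{13}$$
Let $\chi_m$ be the indicator that step $m$ is forced. Then $P_m\ge\chi_m+a_mf(d(\tau_m))$. For $m\le2l_j/\varepsilon$ put
$$b_m=\frac{\mathbf 1\{\alpha l_j\le d(m)<l_j\}}{g_j(d(m))}=O(j/l_j).$$
The weight $b_m$ is known before $\chi_m$ is drawn. So, for large $j$, both $\sum b_m(\Delta d(m)-P_m)$ and $\sum b_m(\chi_m-\varepsilon)$ are martingales, with $O(l_j)$ increments of size $O(j/l_j)$. By the maximal form of Azuma's inequality and Borel–Cantelli, their maximal absolute values tend to zero almost surely.

Sum over $\sigma(k)\le m<\sigma(l_j)$. By (2), $\varepsilon\ge a_md(m)/j$ for large $j$. Hence
$$\sum_{i=k}^{l_j-1}\frac1{g_j(i)}=\sum_mb_m\Delta d(m)\ge\sum_ma_mb_m\Big[\frac{d(m)}j+f(d(\tau_m))\Big]-o(1).$$

In Type II, the bracket equals $g_j(d(m))=1/b_m$ whenever $a_m\ne0$, because $d$ has passed through every smaller value. This gives (13).

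In Type I, the bracket falls short of $1/b_m$ by $f(d(m))-f(d(\tau_m))$. The sequence $f(d(m))$ is nondecreasing and $O(l_j)$, and $m-\tau_m=O(l_j^\beta)$ when $a_m\ne0$. By telescoping, the shortfalls at these steps sum to $O(l_j^{1+\beta})$. Since $a_mb_m=O(j/l_j^2)$, they contribute $O(jl_j^{\beta-1})=o(1)$. Again (13) follows.

Since $\sum_{i\ge\alpha l_j}g_j(i)^{-2}=O(j^2/l_j)\to0$, the bounds (13) and $S_{1/j}(l_j)\le B$ imply
$$\limsup_j\frac1{l_j}\sum_{\alpha l_j\le k\le l_j}e^{\lambda[\Lambda(\sigma(l_j))-\Lambda(\sigma(k))]}\le B\quad\text{a.s.}\tag{14}$$

**Step 2: the other vertices.** Let $m_j=\sigma(\lceil\alpha l_j\rceil)$ and $n=\lceil2l_j/\varepsilon\rceil$. Almost surely, for large $j$, we have $h(n)\ge jl_{j-1}\ge\sigma(l_{j-1})$. Then, for both types, every step in $[h(n),m_j)$ is tame, so $m_j\le\zeta_n$. Since $\Phi$ is nondecreasing, Lemma 9 shows that $\Phi(m_j)/l_j$ is tight.

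**Step 3: the root's share.** Fix $L$. Consider a fluid limit along $n_j=\sigma(l_j)$, taken over a subsequence on which $\Phi(m_j)\le Ll_j$. We have $m_j\ge\alpha l_j\ge\alpha\varepsilon n_j/2$, so (10) gives $H\equiv0$. Thus $M=R:=\hat d_1$.

By (12), the continuous function $R$ is strictly increasing, and $\varepsilon N\le R\le N$. Put $r=R(0)=\lim l_j/n_j$, and let $u(x)$, for $0<x\le r$, be the inverse of $R$.

Lemma 7(b) gives $V'\ge\varepsilon\tilde N\ge\eta V$. Hence, for $u\le0$,
$$V(u)\le C_2e^{\eta u},\qquad R(u)\le N(u)\le(C_2/c_2)e^{(\lambda+\eta)u}.$$
So $V(-\infty)=0$, and $e^{-\lambda u(x)}$ is at most the integrand in (11). By Lemma 7(b) and Fubini,
$$\lambda c_2\le\lambda V(0)=\lambda\int_{-\infty}^0e^{-\lambda u}R(u)\,du\le\int_0^re^{-\lambda u(x)}\,dx .$$

The last integral over $(0,\alpha r)$ is at most $\lambda c_2/2$, by (11). For $x\in(\alpha r,r)$, strict monotonicity of $R$ gives $\Lambda(\sigma(\lceil xn_j\rceil))-\Lambda(n_j)\to u(x)$. By Fatou's lemma and (14), the integral over $(\alpha r,r)$ is therefore at most $Br$. Thus
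$$r\ge\frac{\lambda c_2}{2B}>\frac1Q .$$

It follows that, almost surely, only finitely many $j$ satisfy both $\Phi(m_j)\le Ll_j$ and $\sigma(l_j)>Ql_j$. Letting $L\to\infty$ and using Step 2 proves the proposition. ∎

**The rule for general $f$.** Put $t_0=2$. From step $t_{i-1}$ on, use the Type II rule with $\varepsilon=2^{-i}$. By Proposition 10 there is a deterministic $t_i>t_{i-1}$ with
$$\mathbb P(d(t_i)\ge t_i/Q)\ge1-2^{-i}.\tag{15}$$
At time $t_i$, pass to stage $i+1$. In the resulting rule the forced steps have density zero almost surely, and the unforced steps of stage $i$ have $1-\tau_m/m<2^{-i}$. So $\mathsf{Meso}$ holds almost surely.

**The rule for nondecreasing $f$.** We give $\xi^{1/(1-\beta)}$ the law $\nu=\sum_{i\ge1}2^{-i}\nu_i$. The $\nu_i$ are probability measures on disjoint finite sets of integers $x\ge2$, with $\nu_i(\{x\})\le1/(x\log x)$. Such measures exist with arbitrarily distant support, because $\sum1/(x\log x)=\infty$.

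Suppose $\nu_1,\dots,\nu_i$ have been chosen. Placing the remaining mass $2^{-i}$ at $\infty$ defines a Type I rule with $\varepsilon=2^{-i}$. Choose $t_i>t_{i-1}$ satisfying (15) for this rule, and require all later measures to be supported in $[t_i,\infty)$. Before time $t_i$, every value in $[t_i,\infty]$ gives $\tau_m=1$. So (15) also holds under $\nu$.

This $\xi$ is finite, so $\mathsf{Meso}$ holds almost surely. Moreover $x\log x\cdot\mathbb P(\lceil\xi^{1/(1-\beta)}\rceil=x)\to0$, which implies (1) by [2, Lemma 2.5(a)].

**Conclusion.** In both cases, (15) and Borel–Cantelli give $d(t_i)\ge t_i/Q$ for all large $i$, almost surely. Choose $K$ with $\sum_{k\le K}kp_k>1-1/(2Q)$. For large $i$ we have $\sum_{k\le K}kX_k(t_i)/t_i\le1-1/Q$. This rules out convergence to $(p_k)$ in probability. ∎

## 7. The monotone criterion and the examples

**Proof of Proposition 4(a).** We have $q_k/q_l=\prod_{i=k}^{l-1}(1+\lambda/f(i))$ and $f\le f_\delta$. So (S) implies the tail condition.

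Conversely, suppose $S_{1/j}(l_j)\le B$ with $l_j\to\infty$, and fix $x\in(0,1)$. We claim that $\liminf f(\lfloor xl_j\rfloor)/l_j>0$. Otherwise, by monotonicity, $f_{1/j}=o(l_j)$ uniformly on $[0,xl_j]$ along a subsequence. The terms with $xl_j/4<k<xl_j/2$ would then make $S_{1/j}(l_j)$ diverge.

The claim gives
$$\sum_{xl_j<i\le l_j}\Big(\frac1{f(i)}-\frac1{f_{1/j}(i)}\Big)=O(1/j).$$
Hence $\limsup_j(l_jq_{l_j})^{-1}\sum_{xl_j<k\le l_j}q_k\le B$ for every $x$, and the tail condition fails. ∎

**Proof of Proposition 4(b).** For a large integer $b$, put $k_j=b^{2^j}$ for $j\ge2$. Let $f=1$ on $[0,k_2]$. Let $f(k)=\gamma k$ on $[2k_j,jk_j]$, let $f$ be constant on $[jk_j,k_{j+1}]$, and interpolate linearly on $[k_j,2k_j]$. Then $f$ is nondecreasing and $2\gamma$-Lipschitz, and $1\le f(k)\le\gamma k$ for $k\ge1$.

Since $f\le\gamma jk_j$ on $[0,k_j^2]$, for every $\theta>0$ we have
$$\frac1\theta\le\rho(\theta)\le\frac1\theta+k_2^2(1+\theta)^{-k_2}+\sum_{j\ge2}k_j^4\Big(1+\frac\theta{\gamma jk_j}\Big)^{-k_j^2}.$$
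The right side is finite and tends to $1/\theta$ as $b\to\infty$. So (A) holds, and $1\le\lambda<\gamma$ for large $b$. In particular $\limsup f(k)/k\le\gamma\lambda$. Taking $l=jk_j$ gives, for every $\delta$,
$$\liminf_lS_\delta(l)\le\int_0^1x^{-\lambda/\gamma}\,dx<\infty .$$
So (S) fails. ∎

**Proof of Theorem 5(b).** The idea is that the delay lets the root pass the powers of two almost without waiting.

We have $q_k(\theta)\asymp k^{-\log_2(1+\theta)-\theta/10}$. So $\rho$ is finite when this decay exponent exceeds $1$, and it tends to infinity as the exponent decreases to $1$. Thus (A) holds. Also $q_k(3)\le k^{-2}/4$, so $\rho(3)<1$ and $\lambda<3$. Note that $n\le\Psi(n)\le11n$.

Suppose the degree distribution converged to $(p_k)$ in probability. As in Section 4.2, $\Psi(n)/n\to\lambda$ in probability. Bounded convergence would give $ma_m\to1/\lambda$ in $L^1$, and hence
$$\Lambda(n)/\log n\to1/\lambda>1/3\quad\text{in }L^1.\tag{16}$$

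Use the notation $d,\sigma,P_m$ of Section 6. Put $s_i=\sigma(2^i)$ and
$$E_i=\{s_i\le2^{1.8i},\ d(\tau_{s_i})>2^{i-1}\}.$$
For large $i$ this event has positive probability, since it occurs if the tree is a star up to time $s_i$. Condition on $\mathcal F_{s_i}$, assume $E_i$, and write $k=2^i$ and $s=s_i$.

For $s\le m<s+\sqrt s/2$ we have $\tau_s\le\tau_m<s$. So $k/2<d(\tau_m)<k$ and $P_m\ge5k/(11s)$. The root therefore gains a child during these steps, except with probability at most $\exp(-ck^{0.1})$. If it does, then for $s+2\sqrt s\le m<s_{i+1}$ we have $k<d(\tau_m)<2k$, and so $P_m\ge10ka_m$.

Let $t$ be the first time with $\Lambda(t)\ge\Lambda(s)+0.11$. Since $a_m\ge1/(11m)$, we have $t\le e^{1.21}s+1\le2^{1.8}s$. Before $s_{i+1}$ we have $P_m\le20ka_m$. So the martingale
$$d(n)-k-\sum_{m=s}^{n-1}P_m,$$
stopped at $t\wedge s_{i+1}$, has variance $O(k)$. By Doob's inequality it stays in $[-k/100,k/100]$, except with probability $O(1/k)$.

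Suppose neither exception occurs. Then $s_{i+1}\le t$, since otherwise $d(t)\ge k+(1.1-o(1))k-k/100>2k$. Between times $\max(s,\tau_{s_{i+1}})$ and $s_{i+1}$, the root gains at most $k/50+O(k/\sqrt s)<k$ children. Hence $d(\tau_{s_{i+1}})>k$.

So on $E_i$, with conditional probability $1-O(2^{-i})$, the event $E_{i+1}$ holds and $\Lambda(s_{i+1})-\Lambda(s_i)\le0.12$. Starting from a large index, we find that with positive probability
$$\Lambda(2^i)\le\Lambda(s_i)\le0.12\,i+O(1)\quad\text{for all large }i .$$
Since $0.12/\log2<1/3$, this contradicts (16). ∎
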